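\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Optimal domains for the first Grushin eigenvalue]{Radial symmetry of the optimal domains for the first Grushin eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the first Dirichlet eigenvalue of the Grushin operator $\Delta_x+|x|^{2s}\Delta_y$ among all bounded domains of $\R^{d_1}\times\R^{d_2}$ of given volume. Suppose that $d_1\ge3$, $d_2\ge2$ and $d_1+d_2\ge6$, or that $d_1\ge70$ and $d_2=1$. We show that, for every $s>0$, minimizers exist and each of them has the form $\{|x|<R,\ |y-y_0|<\phi(|x|)\}$ up to a null set. The symmetry in the degenerate variable $x$ comes from a Pohozaev identity and a second variation, and requires no regularity of the boundary. When $d_1\ge4$ and $d_2\ge2$, the method also gives the symmetry in $x$ of ground states with a general nonlinearity.
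\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d=d_1+d_2$ and write the points of $\R^d$ as $(x,y)$, with $x\in\R^{d_1}$ and $y\in\R^{d_2}$. For $s>0$, the Grushin operator is
\[
\Delta_G:=\Delta_x+|x|^{2s}\Delta_y .
\]
It is elliptic except on $\{x=0\}$. It is homogeneous under the dilations $(x,y)\mapsto(\tau x,\tau^{1+s}y)$, which multiply volumes by $\tau^Q$, where
\[
Q:=d_1+(1+s)d_2 .
\]
Its study goes back to Baouendi \cite{Ba67} and Grushin \cite{Gr70}, and the regularity theory of its weak solutions to Franchi and Lanconelli \cite{FrLa83}.

Denote by $\lambda_1(\Omega)$ the first Dirichlet eigenvalue of $-\Delta_G$ on $\Omega$. Our subject is the Faber--Krahn problem
\begin{equation}\label{fk}
\min\big\{\lambda_1(\Omega):\ \Omega\subseteq\R^d\text{ bounded and open},\ |\Omega|=1\big\}.
\end{equation}
Other values of the volume reduce to this one by dilation. For the Laplacian the minimizers are balls, by Schwarz symmetrization. For $\Delta_G$ one can still symmetrize in $y$. Symmetrization in $x$, however, may move the region where $|\nabla_yu|$ is large away from $\{x=0\}$, and so it gives no control on $\int|x|^{2s}|\nabla_yu|^2$. Arguments based on reflections, such as those of Bartsch, Weth and Willem \cite{BaWeWi05} and Mari\c{s} \cite{Ma09}, can use only the hyperplanes through $x=0$, and they lead to symmetry around an axis of $\R^{d_1}$. The first question on the shape of the minimizers is therefore whether they are radial in $x$.

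Lamberti, Luzzini and Musolino \cite{LaLuMu21} derived the overdetermined problem solved by the smooth critical domains of \eqref{fk}. Luzzini, Provenzano and Stubbe \cite{LuPrSt22} treated the competitors of the form $\Omega_1\times\Omega_2$ and found that the best one is a uniquely determined product of two balls. They also pointed out that there was no conjecture for the optimal shape among general domains. Non-sharp Faber--Krahn inequalities for $\Delta_G$ and for sub-Laplacians play a central role in the work of Frank and Helffer \cite{FrHe24,FrHe26} on Pleijel's theorem.

The same difficulty appears in related extremal problems. Monti and Morbidelli \cite{MoMo04} solved the isoperimetric problem in the Grushin plane, while Franceschi and Monti \cite{FrMo16} had to assume radial symmetry in $x$ when $d_1\ge2$. For Sobolev extremals we refer to Monti \cite{Mo06} and to Chen, Chen and Li \cite{ChChLi25}.

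Here we prove radial symmetry for problem \eqref{fk}, for every $s>0$ and with no restriction on the competitors, in the dimensions
\begin{equation}\label{dims}
d_1\ge3,\quad d_2\ge2,\quad d\ge6,\qquad\text{or}\qquad d_1\ge70,\quad d_2=1 .
\end{equation}
These are all but finitely many of the pairs with $d_1\ge3$. More precisely, minimizers exist and, up to a null set, each of them is
\[
\big\{(x,y):\ |x|<R,\ |y-y_0|<\phi(|x|)\big\}
\]
for some $R>0$, some $y_0\in\R^{d_2}$ and some positive function $\phi$ (see Theorem \ref{thm:main}). The sharp Faber--Krahn constant of $\Delta_G$ is thus given by a variational problem in two variables. We do not determine $\phi$ or prove its uniqueness, and the remaining dimensions, among them $d_1=d_2=1$, are not covered.

The idea of the proof is as follows. Let $u$ be an optimal eigenfunction. Stationarity under translations in $x$ gives
\begin{equation}\label{intro-poh}
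\int|x|^{2s-2}\,x\,|\nabla_yu|^2\,dx\,dy=0 .
\end{equation}
We deform $u$ by the part of a translation that is tangent to the spheres $|x|=\mathrm{const}$. This deformation leaves radial functions unchanged and, by \eqref{intro-poh}, it preserves the energy in the $y$ variables to first order. Scaling in $y$ shows that such a deformation has nonnegative second variation when $d_2\ge2$. A direct computation shows that its second variation is nonpositive when $d_1\ge3$. The two facts are combined in Proposition \ref{prop:key}. For $d_2=1$ we need in addition a bound on a second moment of $u^2$.

Several ingredients are classical. Conformal fields of the sphere were used as destabilizing variations by Simons \cite{Si68} and Xin \cite{Xi80}. Powers of $|x|$ appear as weights in stability inequalities in \cite{Si68} and in Cabr\'e and Capella \cite{CaCa06}. The use of scaling to characterize ground states is due to Coleman, Glaser and Martin \cite{CoGlMa78} and to Berestycki and Lions \cite{BeLi83}. The new point is that \eqref{intro-poh} links these tools to each other.

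Section \ref{sec:pre} sets up the variational problem and records what follows from scaling. Section \ref{sec:min} contains the proofs of existence and symmetry. In Section \ref{sec:gen} we extend the argument to general nonlinearities and state what remains open.

\section{Preliminaries on the variational problem}\label{sec:pre}

From now on $s>0$, $d_1\ge3$ and $d_2\ge1$. We write $r:=|x|$, $\R^d_*:=\{(x,y):x\ne0\}$ and $\nabla_Gv:=(\nabla_xv,r^s\nabla_yv)$. Integrals with no indicated domain are taken over $\R^d$. We set
\begin{gather*}
E_1(v):=\int|\nabla_xv|^2,\qquad E_2(v):=\int r^{2s}|\nabla_yv|^2,\qquad E:=E_1+E_2,\\
M(v):=\int v^2,\qquad V(v):=|\{v\ne0\}|,
\end{gather*}
and
\[
a:=1-\frac{d_2}{Q},\qquad b:=\frac{d_2}{Q},\qquad c:=\frac2Q .
\]
Let $H$ be the Hilbert space of all $v\in H^1_{\rm loc}(\R^d_*)$ with $E(v)+M(v)<\infty$. A point has zero capacity in $\R^{d_1}$, so $v(\cdot,y)\in H^1(\R^{d_1})$ for almost every $y$. Hardy's inequality then gives
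\begin{equation}\label{hardy}
\int r^{-2}v^2\le4E_1(v)\qquad\forall v\in H .
\end{equation}

For a bounded open set $\Omega$, let $H^1_{G,0}(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H$. By \eqref{hardy} and Rellich's theorem it is compactly embedded in $L^2$. The eigenvalue $\lambda_1(\Omega)$ is the minimum of $E/M$ on this space, and it has a nonnegative eigenfunction. We relax problem \eqref{fk} to
\begin{equation}\label{lstar}
\lambda_*:=\inf\left\{\frac{E(v)V(v)^{c}}{M(v)}:\ v\in H\setminus\{0\},\ V(v)<\infty\right\}.
\end{equation}
The quotient is invariant under dilations and under multiplication by constants. We call $u\in H$ an \emph{extremal} if
\[
u\ge0,\qquad M(u)=V(u)=1,\qquad E(u)=\lambda_* .
\]

\begin{lem}\label{lem:tight}
There is $C>0$ such that, for all $R>0$ and all $v\in H$ with $V(v)<\infty$,
\[
\int_{\{r<R\}}v^2\le4R^2E(v),\qquad \int_{\{r>R\}}v^2\le C\big(R^{-sd_2}V(v)\big)^{2/d}E(v).
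\]
In particular $\lambda_*>0$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{hardy}. Let $\chi=\chi(r)$ vanish for $r\le R/2$, equal $1$ for $r\ge R$ and be affine in between. By \eqref{hardy}, $E(\chi v)\le CE(v)$. The second bound is then the Euclidean Faber--Krahn inequality applied to $(x,y)\mapsto(\chi v)(x,R^sy)$. The choice $R=V(v)^{1/Q}$ gives $M(v)\le CV(v)^cE(v)$.
\end{proof}

We shall use three rearrangements, for which we refer to Baernstein \cite{Ba19} and to Brock and Solynin \cite{BrSo00}.
\begin{itemize}
\item[i)] The Schwarz symmetrization of $v\ge0$ in the variable $y$.
\item[ii)] The cap symmetrization $v^\sharp$. For fixed $r$ and $y$, it is the symmetric decreasing rearrangement of $v$ on the sphere $\{|x|=r\}$ around the point $re_1$.
\item[iii)] The polarization $v^P$ with respect to a half-space $P=\{y\cdot e<\tau\}$. If $\bar v$ is the reflection of $v$ across $\partial P$, then $v^P=\max\{v,\bar v\}$ in $P$ and $v^P=\min\{v,\bar v\}$ outside $P$.
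\end{itemize}
All three preserve $M$ and $V$ and do not increase $E$. For iii) this is immediate. For i) and ii), the derivatives along the rearranged variables are controlled by the P\'olya--Szeg\H{o} inequality in $\R^{d_2}$ or on the sphere. The other derivatives are controlled by difference quotients, since rearrangement is a contraction in $L^2$. In both cases the weights are constant along the rearranged variables.

A \emph{variation} of an extremal $u$ is a family $u_t\in H$, with $u_0=u$, along which $E_1$, $E_2$, $M$ and $V$ are $C^2$ functions of $t$ near $0$. Dots denote their derivatives at $t=0$. We set
\begin{equation}\label{J}
J:=E-\lambda_*M+c\lambda_*V .
\end{equation}

\begin{lem}\label{lem:var}
For every variation of an extremal we have $\dot J=0$ and
\begin{equation}\label{second}
\ddot J\ge\lambda_*\left(\frac{(\dot M-\dot E_2/\lambda_*)^2}{a+c}-\dot M^2\right).
\end{equation}
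\end{lem}

\begin{proof}
Let $v$ be admissible in \eqref{lstar}. Testing \eqref{lstar} with $v(x,y/\tau)$ gives
\[
\big(E_1(v)+\tau^{-2}E_2(v)\big)\tau^{2b}V(v)^c\ge\lambda_*M(v).
\]
We choose $\tau^2=aE_2(v)/(bE_1(v))$ and obtain
\begin{equation}\label{product}
\big(E_1(v)/a\big)^a\big(E_2(v)/b\big)^bV(v)^c\ge\lambda_*M(v).
\end{equation}
By the arithmetic-geometric mean inequality, an extremal $u$ gives equality in \eqref{product} and satisfies $E_1(u)=a\lambda_*$, $E_2(u)=b\lambda_*$. Hence, along a variation, the function
\[
\Psi:=a\log E_1+b\log E_2+c\log V-\log M
\]
has a minimum at $t=0$. It follows that $0=\dot\Psi=\dot J/\lambda_*$ and
\[
0\le\ddot\Psi=\frac{\ddot J}{\lambda_*}-\frac{\dot E_1^2}{a\lambda_*^2}-\frac{\dot E_2^2}{b\lambda_*^2}-c\dot V^2+\dot M^2 .
\]
By the Cauchy--Schwarz inequality and $\dot J=0$,
\[
\frac{\dot E_1^2}{a\lambda_*^2}+c\dot V^2\ge\frac{(\dot E_1/\lambda_*+c\dot V)^2}{a+c}=\frac{(\dot M-\dot E_2/\lambda_*)^2}{a+c},
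\]
and \eqref{second} follows.
\end{proof}

Let $u$ be an extremal, and let $h$ be bounded and locally Lipschitz with $\nabla_Gh$ bounded. The variation $(1+th)u$ gives
\begin{equation}\label{nehari}
\int\nabla_Gu\cdot\nabla_G(hu)=\lambda_*\int hu^2 .
\end{equation}
Taking $h=\chi^2$, with $\chi$ in the same class, we get
\begin{equation}\label{ims}
E(\chi u)-\lambda_*M(\chi u)=\int|\nabla_G\chi|^2u^2 .
\end{equation}

\section{The minimization problem in general domains}\label{sec:min}

\subsection{Existence of an optimal domain}
We first solve the relaxed problem, and then show that its solutions are eigenfunctions of bounded domains.

\begin{prop}\label{prop:ex}
An extremal exists.
\end{prop}

\begin{proof}
Take a minimizing sequence $u_j\ge0$ for \eqref{lstar} with $M(u_j)=V(u_j)=1$. We may assume that each $u_j$ is Schwarz symmetric in $y$. The measure of $\{x:u_j(x,y)>0\}$ is then nonincreasing in $|y|$ and has integral $1$, so it is at most $C|y|^{-d_2}$. The Faber--Krahn inequality in $\R^{d_1}$ gives
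\[
\int_{\{|y|>R\}}u_j^2\le CR^{-2d_2/d_1}E_1(u_j).
\]
Together with Lemma \ref{lem:tight}, this shows that the mass of $u_j^2$ outside a large compact subset of $\R^d_*$ is uniformly small. By Rellich's theorem, a subsequence converges to some $u$ in $L^2$, almost everywhere and weakly in $H$. Thus $M(u)=1$, $V(u)\le1$ and $E(u)\le\lambda_*$. By \eqref{lstar}, both inequalities are equalities.
\end{proof}

The measure estimate in the next proof is a standard one in free boundary problems; see Alt and Caffarelli \cite{AlCa81} and Brian\c{c}on, Hayouni and Pierre \cite{BrHaPi05}.

\begin{prop}\label{prop:open}
Every extremal $u$ is continuous in $\R^d_*$, and $\Omega_u:=\{u>0\}\cap\R^d_*$ is bounded, open and connected. We have $\Delta_Gu+\lambda_*u\ge0$ in $\R^d_*$, with equality in $\Omega_u$. The set $\Omega_u$ solves \eqref{fk}, with $\lambda_1(\Omega_u)=\lambda_*$. Conversely, every solution of \eqref{fk} coincides with some $\Omega_u$ up to a null set.
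\end{prop}

\begin{proof}
By \eqref{lstar} and the convexity of $t\mapsto t^{-c}$, every $v\in H\setminus\{0\}$ with $V(v)<\infty$ satisfies
\begin{equation}\label{pen}
E(v)-\lambda_*M(v)\ge\lambda_*\big(V(v)^{-c}-1\big)M(v)\ge c\lambda_*\big(1-V(v)\big)M(v).
\end{equation}

\emph{Boundedness.} The function $\varrho:=(r^{2+2s}+(1+s)^2|y|^2)^{1/(2+2s)}$ satisfies $|\nabla_G\varrho|\le1$. Put
\[
\mu(R):=\int_{\{\varrho>R\}}u^2,\qquad\nu(R):=|\{u>0,\ \varrho>R\}|,
\]
and let $R$ be so large that $\mu(R),\nu(R)\le1/2$. Let $\chi=\chi(\varrho)$ equal $1$ for $\varrho\le R$, vanish for $\varrho\ge R+\delta$ and be affine in between. We apply \eqref{ims} and \eqref{pen} to $\chi u$ and to $(1-\chi)u$, and obtain
\[
\nu(R+\delta)\le C\delta^{-2}\mu(R),\qquad\mu(R+\delta)\le C\delta^{-2}\nu(R)^c\mu(R).
\]
Hence $\mu(R+2\delta)\le C\delta^{-2-2c}\mu(R)^{1+c}$ for all $\delta>0$. De Giorgi's iteration, with $\delta=2^{-j}$, shows that $\mu(R)=0$ for large $R$.

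\emph{Continuity.} Let $\sigma:=\Delta_Gu+\lambda_*u$, a distribution in $\R^d_*$, and let $0\le\varphi\in C_c^\infty(\R^d_*)$. For $t>0$, the function $v=(u-t\varphi)_+$ satisfies $V(v)\le1$, $E(v)\le E(u-t\varphi)$ and $v^2\ge u^2-2tu\varphi$. So \eqref{pen} gives $0\le2t\langle\sigma,\varphi\rangle+t^2E(\varphi)$, and $\sigma$ is a nonnegative measure.

Next let $B_\delta$ be a small Euclidean ball, and let $\varphi$ be a standard cutoff function equal to $1$ on $B_\delta$ and supported in $B_{2\delta}$. Inequality \eqref{pen} with $v=u+\delta\varphi$ gives
\[
2\delta\,\sigma(B_\delta)\le\delta^2E(\varphi)+C|B_{2\delta}|\le C\delta^d,
\]
locally uniformly in $\R^d_*$. There the operator $\Delta_G+\lambda_*$ is elliptic with smooth coefficients, and its Green function on a small ball is $O(|z-z'|^{2-d})$. Since $\sigma(B_\delta)\le C\delta^{d-1}$, the Green potential of $\sigma$ is continuous, and hence so is $u$. Testing \eqref{pen} with $u+t\varphi$, where $\varphi\in C_c^\infty(\Omega_u)$ and $t\in\R$, shows that $\sigma=0$ in $\Omega_u$.

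\emph{Connectedness.} If $\Omega_u$ were the union of two disjoint nonempty open sets, the restrictions $u'$, $u''$ of $u$ to them would belong to $H$ and satisfy $V<1$. By \eqref{pen}, $E(u')>\lambda_*M(u')$ and $E(u'')>\lambda_*M(u'')$. Their sum contradicts $E(u)=\lambda_*M(u)$.

\emph{Optimality.} Let $\chi_\delta=\chi_\delta(r)$ be the cutoff function of Lemma \ref{lem:tight} with $R=\delta$. By \eqref{hardy}, $\chi_\delta u\to u$ in $H$ as $\delta\to0$. For $t>0$ the functions $(\chi_\delta u-t)_+$ have compact support in $\Omega_u$, and they tend to $\chi_\delta u$ in $H$ as $t\to0$. So $u\in H^1_{G,0}(\Omega_u)$ and $\lambda_1(\Omega_u)\le\lambda_*$. By \eqref{lstar}, every competitor in \eqref{fk} has $\lambda_1\ge\lambda_*$, and hence $\Omega_u$ is optimal.

Finally, let $\Omega$ be optimal and let $u\ge0$ be a first eigenfunction of $\Omega$ with $M(u)=1$. Then \eqref{lstar} forces $V(u)=1=|\Omega|$. Thus $u$ is an extremal and $\Omega=\Omega_u$ up to a null set.
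\end{proof}

\subsection{Symmetry in the variable $y$}
The problem is invariant under all reflections in $y$, so the polarization argument of \cite{BaWeWi05} applies.

\begin{prop}\label{prop:y}
Let $u$ be an extremal and $y_0:=\int y\,u^2$. For every $x\ne0$, $u(x,y)$ is a nonincreasing function of $|y-y_0|$.
\end{prop}

\begin{proof}
We may assume $y_0=0$. Let $P=\{y\cdot e<\tau\}$ with $|e|=1$ and $\tau>0$. Then $u^P$ is an extremal, so $\Omega_{u^P}$ is connected. Folding $\R^d$ onto $\overline P$ maps this set onto $\Omega_{u^P}\cap\overline P$. Therefore $W:=\Omega_{u^P}\cap P$ is connected as well. In $W$ we have $u^P-u\ge0$ and, by Proposition \ref{prop:open},
\[
\Delta_G(u^P-u)\le-\lambda_*(u^P-u)\le0 .
\]
By the strong maximum principle, either $u^P=u$ in $W$ or $u^P>u$ in $W$. Both $u$ and its reflection $\bar u$ vanish in the rest of $P\cap\R^d_*$. So either $u\ge\bar u$ in $P$ or $u\le\bar u$ in $P$. The second alternative would give $\int(y\cdot e-\tau)u^2\ge0$, whereas this integral equals $-\tau$.

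Now let $|y|<|y'|$, and take for $\partial P$ the hyperplane that bisects the segment from $y$ to $y'$. We obtain $u(x,y)\ge u(x,y')$, and the statement follows by continuity.
\end{proof}

\subsection{A Pohozaev identity and a second variation}\label{sec:lemmas}
The two lemmas of this subsection will be used again in Section \ref{sec:gen}, so we state them for a general functional
\[
J(v)=E(v)-\int F(v),
\]
where $F:\R\to\R$ is a Borel function. The functional \eqref{J} corresponds to
\begin{equation}\label{F}
F(t)=\lambda_*t^2-c\lambda_*\mathbf 1_{\{t\ne0\}}.
\end{equation}

Fix $u\in H$ with $F(u)\in L^1$, and put
\[
L:=|\nabla_Gu|^2-F(u),\qquad w:=r^{2s}|\nabla_yu|^2 .
\]
Let $\xi:\R^{d_1}\to\R^{d_1}$ be Lipschitz with $\xi(0)=0$, and define $u_t$ for small $t$ by
\[
u_t(x+t\xi(x),y)=u(x,y).
\]
After a change of variables, $E_1(u_t)$, $E_2(u_t)$ and $\int F(u_t)$ are integrals of fixed integrable functions against coefficients that are smooth in $t$, with bounded $t$-derivatives. Here we use that $|\xi(x)|/|x|$ is bounded. We may therefore differentiate under the integral sign, and we get
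\begin{equation}\label{first}
\dot J=\int\Big(L\dv\xi-2\nabla_xu\cdot(D\xi)\nabla_xu+2s\,\frac{x\cdot\xi}{r^2}\,w\Big).
\end{equation}
We say that $u$ is \emph{stationary} if \eqref{first} vanishes for every such $\xi$. By Lemma \ref{lem:var}, extremals are stationary. For $\varepsilon>0$ we set
\[
\eta_\varepsilon(r):=\frac1{\max\{r,\varepsilon\}} .
\]

\begin{lem}\label{lem:poh}
Let $u$ be stationary, with $F(u)_+/r\in L^1$. If $d_1=3$, assume also that $|\nabla_xu|^2/r\in L^1$. Then $(|\nabla_Gu|^2+|F(u)|)/r\in L^1$, and
\begin{equation}\label{poh}
\int\frac{x}{r^2}\,w=0 .
\end{equation}
\end{lem}

\begin{proof}
For $\xi=\eta_\varepsilon x$, the matrix $D\xi$ is symmetric, $0\le D\xi\le\eta_\varepsilon\,\mathrm{Id}$, and $(d_1-1)\eta_\varepsilon\le\dv\xi\le d_1\eta_\varepsilon$. Hence stationarity gives
\[
\int\eta_\varepsilon\Big((d_1-3)|\nabla_xu|^2+(d_1-1)\big(w+F(u)_-\big)\Big)\le d_1\int\frac{F(u)_+}{r}.
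\]
The integrability follows by monotone convergence.

Now let $e$ be a unit vector and take $\xi=r\eta_\varepsilon e$. Then $|\xi|\le1$, $\xi=e$ for $r\ge\varepsilon$, and $|D\xi|\le r^{-1}\mathbf 1_{\{r<\varepsilon\}}$. By dominated convergence, the right-hand side of \eqref{first} tends to $2s\int r^{-2}(x\cdot e)\,w$ as $\varepsilon\to0$. Since $s>0$, this proves \eqref{poh}.
\end{proof}

We pass to the coordinates
\[
x=r(\cos\theta,\ \omega\sin\theta),\qquad\theta\in[0,\pi],\quad\omega\in\mathbb S^{d_1-2},
\]
in which $dx=r^{d_1-1}S(\theta)\,dr\,d\theta\,d\omega$ with $S(\theta):=\sin^{d_1-2}\theta$. We call $u$ \emph{axial} if it does not depend on $\omega$. Subscripts $r$ and $\theta$ denote partial derivatives. For axial $u$ we consider the deformation defined by
\begin{equation}\label{deform}
u_t\big(r,\ \theta+t\,\eta_\varepsilon(r)\sin\theta,\ y\big)=u(r,\theta,y).
\end{equation}
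For $r\ge\varepsilon$, its velocity is the projection of $-e_1$ onto the tangent space of the sphere $\{|x|=r\}$.

\begin{lem}\label{lem:sv}
Let $u$ be axial and stationary. Along \eqref{deform}, the quantities $E_1$, $E_2$ and $\int F$ are smooth in $t$ near $0$, and
\begin{align}
\dot E_2&=(d_1-1)\int\eta_\varepsilon\,w\cos\theta,\label{e2dot}\\
\ddot J&\le-2(d_1-3)\int\eta_\varepsilon^2\,\frac{u_\theta^2}{r^2}.\label{jddot}
\end{align}
Moreover, $|\dot E_1|\le C\int|\nabla_xu|^2/r$, where $C$ depends only on $d_1$.
\end{lem}

\begin{proof}
Write
\[
\zeta:=\eta_\varepsilon\sin\theta,\qquad\beta:=S'/S=(d_1-2)\cot\theta,\qquad\tilde\zeta:=\tfrac12\beta\zeta^2,
\]
and let $\mathcal Dg:=g_\theta+\beta g$ be the divergence of the field $g\,\partial_\theta$. For small $t$, the map $\theta\mapsto\theta+t\zeta$ induces a bi-Lipschitz homeomorphism of $\R^{d_1}$ that preserves $r$. Its Jacobian is
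\begin{equation}\label{jac}
j_t=\frac1{S(\theta)}\,\partial_\theta\int_0^{\theta+t\zeta}S(\vartheta)\,d\vartheta=1+t\,\mathcal D\zeta+t^2\,\mathcal D\tilde\zeta+O(t^3).
\end{equation}
For fixed $\varepsilon$, all the $t$-derivatives of $j_t$ are bounded, because $\sin(\theta+\tau\sin\theta)/\sin\theta$ is a smooth function of $(\theta,\tau)$. The functions $\zeta_\theta$ and $r\zeta_r$ are bounded by $\eta_\varepsilon$ in absolute value.

At the point $(r,\theta+t\zeta,y)$, the derivatives of $u_t$ are
\[
\partial_ru_t=u_r-\frac{t\zeta_ru_\theta}{1+t\zeta_\theta},\qquad\partial_\theta u_t=\frac{u_\theta}{1+t\zeta_\theta},\qquad\nabla_yu_t=\nabla_yu .
\]
Since $\mathcal D\zeta=(d_1-1)\eta_\varepsilon\cos\theta$, a change of variables gives the smoothness in $t$, formula \eqref{e2dot} and the bound on $\dot E_1$. It also gives
\[
J(u_t)=\int\left[L-\frac{2t\zeta_ru_ru_\theta}{1+t\zeta_\theta}+\frac{t^2\zeta_r^2u_\theta^2}{(1+t\zeta_\theta)^2}+\Big(\frac1{(1+t\zeta_\theta)^2}-1\Big)\frac{u_\theta^2}{r^2}\right]j_t .
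\]
By \eqref{jac}, the coefficient of $t^2$ is
\begin{equation}\label{coef}
\frac12\ddot J=\int\left[L\,\mathcal D\tilde\zeta-2\beta\zeta\zeta_ru_ru_\theta+\zeta_r^2u_\theta^2+\big(\zeta_\theta^2-2\beta\zeta\zeta_\theta\big)\frac{u_\theta^2}{r^2}\right].
\end{equation}

The field
\[
\tilde\zeta\,\partial_\theta=\frac{d_1-2}{2}\,\eta_\varepsilon^2\cos\theta\,(x\cos\theta-re_1)
\]
is Lipschitz, vanishes at the origin and is orthogonal to $x$. Stationarity with respect to it reads
\[
\int\left[L\,\mathcal D\tilde\zeta-2\tilde\zeta_ru_ru_\theta-2\tilde\zeta_\theta\frac{u_\theta^2}{r^2}\right]=0,
\]
where $\tilde\zeta_r=\beta\zeta\zeta_r$ and $2\tilde\zeta_\theta=2\beta\zeta\zeta_\theta+\beta'\zeta^2$. We subtract this identity from \eqref{coef} and obtain
\[
\frac12\ddot J=\int\big(r^2\zeta_r^2+\zeta_\theta^2+\beta'\zeta^2\big)\frac{u_\theta^2}{r^2}.
\]
Finally, $|r\eta_\varepsilon'|\le\eta_\varepsilon$ and $\beta'=-(d_1-2)/\sin^2\theta$, so that
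\[
r^2\zeta_r^2+\zeta_\theta^2+\beta'\zeta^2\le\eta_\varepsilon^2\big(\sin^2\theta+\cos^2\theta-(d_1-2)\big)=-(d_1-3)\eta_\varepsilon^2 .\qedhere
\]
\end{proof}

\subsection{Symmetry in the variable $x$}
We now compare the lower bound \eqref{second} with the upper bound \eqref{jddot}. This gives the central inequality of the paper.

\begin{prop}\label{prop:key}
Let $u$ be an axial extremal with $u_\theta\le0$, and set
\[
T:=\int\frac{u_\theta^2}{r^4},\qquad I:=\int\frac{\sin\theta}{r}\,u\,|u_\theta| .
\]
Then $I<\infty$ and
\begin{equation}\label{key}
(d_1-3)\,T+\frac{2(d_2-2)\lambda_*}{Q-d_2+2}\,I^2\le0,
\end{equation}
where the first term is understood to be $0$ if $d_1=3$.
\end{prop}

\begin{proof}
By the Cauchy--Schwarz inequality, $I^2\le M(u)E_1(u)<\infty$.

We check the assumptions of Lemma \ref{lem:poh}. By \eqref{F} and \eqref{hardy}, the function $F(u)_+/r\le\lambda_*u^2/r$ is integrable. The function $h=(r^2+\varepsilon^2)^{-1/2}$ is superharmonic in $\R^{d_1}$, so \eqref{nehari} gives
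\[
\int h|\nabla_Gu|^2=\int\Big(\lambda_*h+\frac12\Delta_xh\Big)u^2\le\lambda_*\int\frac{u^2}{r}.
\]
Letting $\varepsilon\to0$, we see that $|\nabla_Gu|^2/r$ is integrable as well.

Consider the variation \eqref{deform}. By \eqref{e2dot}, dominated convergence and the first component of \eqref{poh},
\[
\lim_{\varepsilon\to0}\dot E_2=(d_1-1)\int\frac{\cos\theta}{r}\,w=0 .
\]
By \eqref{jac} and an integration by parts in $\theta$,
\[
\dot M=\int u^2\,\mathcal D(\eta_\varepsilon\sin\theta)=-2\int\eta_\varepsilon\sin\theta\,u\,u_\theta\ \longrightarrow\ 2I\qquad\text{as }\varepsilon\to0 .
\]
We combine \eqref{second} with \eqref{jddot} and let $\varepsilon\to0$. The result is
\[
-2(d_1-3)T\ge4\lambda_*\Big(\frac1{a+c}-1\Big)I^2 .
\]
Since $a+c=(Q-d_2+2)/Q$, this is \eqref{key}.
\end{proof}

For $d_2\ge2$ both coefficients in \eqref{key} are nonnegative. For $d_2=1$ the second one is negative, and we need one more estimate. We write $x':=r\omega\sin\theta$ for the component of $x$ orthogonal to $e_1$.

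\begin{lem}\label{lem:moment}
If $d_1\ge70$, every axial extremal $u$ satisfies
\[
2\lambda_*\int|x'|^2u^2\le(d_1-3)\,Q .
\]
\end{lem}

\begin{proof}
Let $N:=d_1-1\ge69$, so that $\omega\in\mathbb S^{N-1}$. The function
\[
\omega_1^4-\frac{6}{N+4}\,\omega_1^2+\frac3{(N+2)(N+4)}
\]
is a spherical harmonic of degree four, with eigenvalue $4(N+2)$. Its largest zero is $\omega_1=z$, where
\[
z^2=\frac{3+\sqrt{6-6/(N+2)}}{N+4}.
\]
Let $p$ be the restriction of this function to the cap $\{\omega_1>z\}$, extended by zero and normalized so that $p^2$ has mean $1$ on the sphere. The square of its gradient has mean $4(N+2)$. Let $\kappa$ be the fraction of the sphere covered by the cap, and put $\chi:=|x'|\,p(\omega)$. Since $u$ does not depend on $\omega$,
\[
V(\chi u)=\kappa,\qquad M(\chi u)=\int|x'|^2u^2,\qquad\int|\nabla_G\chi|^2u^2=1+4(N+2).
\]
Identity \eqref{ims} applies because $u$ has bounded support. Together with the first inequality in \eqref{pen} and $\kappa^{-c}-1\ge c\log(1/\kappa)$, it gives
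\[
2\lambda_*\int|x'|^2u^2\le\frac{(4N+9)\,Q}{\log(1/\kappa)}.
\]
As $d_1-3=N-2$, it remains to check that $\log(1/\kappa)\ge4+17/(N-2)$.

The inequalities $\Gamma(t+\frac12)\le\sqrt t\,\Gamma(t)$ and $1-t^2\le e^{-t^2}$ yield
\[
\kappa=\frac{\Gamma(\frac N2)}{\sqrt\pi\,\Gamma(\frac{N-1}2)}\int_z^1(1-t^2)^{\frac{N-3}2}\,dt\le\sqrt{\frac{N-1}{N-3}}\int_{z\sqrt{N-3}}^\infty\frac{e^{-t^2/2}}{\sqrt{2\pi}}\,dt .
\]
The quantity $z^2(N-3)$ increases with $N$, and for $N=69$ it exceeds $4.9>2.2^2$. The standard Gaussian measure of $(2.2,\infty)$ is less than $0.01391$. Therefore
\[
\kappa<0.01391\sqrt{68/66}<0.01413<e^{-4.255},
\]
while $4+17/(N-2)\le4+17/67<4.255$.
\end{proof}

\begin{prop}\label{prop:x}
Assume \eqref{dims}. Then every extremal is radial in $x$.
\end{prop}

\begin{proof}
If $u$ is an extremal, then so is its cap symmetrization $u^\sharp$. The two functions have the same distribution on each sphere $\{|x|=r\}\times\{y\}$, so $u$ is radial in $x$ as soon as $u^\sharp$ is. We may thus assume that $u$ is axial with $u_\theta\le0$, and apply Proposition \ref{prop:key}.

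If $d_1\ge4$ and $d_2\ge2$, then \eqref{key} gives $T=0$, that is, $u_\theta=0$.

If $d_1=3$ and $d_2\ge3$, then \eqref{key} gives $I=0$, that is, $\partial_\theta(u^2)=0$.

Finally let $d_1\ge70$ and $d_2=1$. By \eqref{key}, $T$ is finite. Using \eqref{key}, the Cauchy--Schwarz inequality and Lemma \ref{lem:moment}, we find
\[
(d_1-3)T\le\frac{2\lambda_*}{Q+1}I^2\le\frac{2\lambda_*T}{Q+1}\int|x'|^2u^2\le\frac{Q}{Q+1}(d_1-3)T .
\]
Hence $T=0$ in this case too.
\end{proof}

\subsection{The shape of the optimal domains}
The preceding propositions combine into our main result.

\begin{thm}\label{thm:main}
Let $s>0$. Assume that $d_1\ge3$, $d_2\ge2$ and $d_1+d_2\ge6$, or that $d_1\ge70$ and $d_2=1$. Then problem \eqref{fk} has a solution. For every solution $\Omega$ there exist $R>0$, $y_0\in\R^{d_2}$ and a bounded lower semicontinuous function $\phi:(0,R)\to(0,\infty)$ such that, up to a null set,
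\[
\Omega=\big\{(x,y):\ 0<|x|<R,\ |y-y_0|<\phi(|x|)\big\}.
\]
Every nonnegative first eigenfunction of $\Omega$ depends only on $|x|$ and $|y-y_0|$, and is nonincreasing in $|y-y_0|$.
\end{thm}

\begin{proof}
Existence follows from Propositions \ref{prop:ex} and \ref{prop:open}. Let $\Omega$ be a solution and let $u\ge0$ be a first eigenfunction with $M(u)=1$. As we saw in the proof of Proposition \ref{prop:open}, $u$ is an extremal and $\Omega=\Omega_u$ up to a null set. The symmetry and the monotonicity of $u$ are given by Propositions \ref{prop:y} and \ref{prop:x}. Since $\Omega_u$ is bounded, open and connected, we have
\[
\Omega_u=\{R_0<|x|<R,\ |y-y_0|<\phi(|x|)\}
\]
for some $0\le R_0<R$ and some positive, bounded and lower semicontinuous function $\phi$.

Suppose that $R_0>0$, and take $\xi=x/\max\{r,R_0\}^{d_1}$ in \eqref{first}. This field is divergence free on $\Omega_u$, and $u$ is radial in $x$. So stationarity gives
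\[
\int r^{-d_1}\big((d_1-1)u_r^2+s\,w\big)=0 .
\]
This is impossible because $E(u)>0$. Hence $R_0=0$.
\end{proof}

\begin{rem}
By dilation, $\lambda_*$ is the best constant in the Faber--Krahn inequality $\lambda_1(\Omega)\ge\lambda_*|\Omega|^{-2/Q}$. Under \eqref{dims}, Theorem \ref{thm:main} shows that
\[
\lambda_*=\min_f\ \frac{\int\big(f_r^2+r^{2s}f_\rho^2\big)\,dm}{\int f^2\,dm}\ m(\{f\ne0\})^{2/Q}.
\]
Here $f=f(r,\rho)$ ranges over the functions on $(0,\infty)^2$ such that $f(|x|,|y|)$ is admissible in \eqref{lstar}, and $dm=|\mathbb S^{d_1-1}|\,|\mathbb S^{d_2-1}|\,r^{d_1-1}\rho^{d_2-1}\,dr\,d\rho$.
\end{rem}

\begin{rem}
For $s=0$ every ball of unit volume is optimal, whatever its center. So the conclusion of Theorem \ref{thm:main} fails for $s=0$, although it holds for every $s>0$. In the proof, the difference lies in the factor $s$ by which we divide to obtain \eqref{poh}.
\end{rem}

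\section{General nonlinearities and open cases}\label{sec:gen}

When $d_1\ge4$ and $d_2\ge2$, the particular form of the functional plays no role in the proof of the symmetry in $x$. This gives a substitute for Schwarz symmetrization in the degenerate variable, with no assumption on the continuity or the sign of the nonlinearity.

\begin{thm}\label{thm:gen}
Let $s>0$, $d_1\ge4$ and $d_2\ge2$, and let $\Phi:\R\to\R$ be a Borel function. Suppose that $u$ minimizes $E$ among all $v\in H$ such that $\Phi(v)\in L^1$ and $\int\Phi(v)=1$. Suppose also that $\Phi(u)_+/|x|\in L^1$. Then $u$ is radial in $x$.
\end{thm}

\begin{proof}
The cap symmetrization $u^\sharp$ satisfies the same assumptions, so we may suppose that $u$ is axial. Put $K(v):=\int\Phi(v)$ and $\gamma:=E(u)>0$. By dilation, $E(v)\ge\gamma K(v)^{1-c}$ whenever $K(v)>0$. Scaling in $y$ as in Lemma \ref{lem:var}, we get
\[
\big(E_1(v)/a\big)^a\big(E_2(v)/b\big)^b\ge\gamma K(v)^{1-c}.
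\]
Equality holds at $u$, and $E_1(u)=a\gamma$, $E_2(u)=b\gamma$.

Set $J:=E-(1-c)\gamma K$. Along each of the deformations of Section \ref{sec:lemmas}, the function $a\log E_1+b\log E_2-(1-c)\log K$ has a minimum at $t=0$. Hence $\dot J=0$, so that $u$ is stationary, and
\[
\gamma\ddot J\ge\frac{\dot E_1^2}{a}-(1-c)\gamma^2\dot K^2=\frac{\dot E_1^2}{a}-\frac{(\dot E_1+\dot E_2)^2}{1-c}.
\]
We apply this to \eqref{deform} and let $\varepsilon\to0$. By Lemmas \ref{lem:poh} and \ref{lem:sv}, $\dot E_1$ stays bounded and $\dot E_2\to0$. Moreover $a\le1-c$, because $d_2\ge2$. Therefore $\liminf_{\varepsilon\to0}\ddot J\ge0$. Since $d_1\ge4$, inequality \eqref{jddot} gives $u_\theta=0$.
\end{proof}

By \eqref{hardy}, the integrability assumption holds whenever $\Phi(u)\le Cu^2$. This is automatic for $\Phi(t)=t^2-|t|$ and for $\Phi(t)=|t|-\mathbf 1_{\{t\ne0\}}$, the nonlinearities associated with Nash's inequality and with the maximization of torsional rigidity at given volume. It also holds for bounded minimizers in the Gagliardo--Nirenberg case $\Phi(t)=|t|^q-t^2$, $q>2$.

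We end with the cases that our argument does not reach. For $d_1=2$ the second variation in Lemma \ref{lem:sv} has the wrong sign, and for $d_1=1$ there is no angular deformation at all. For $(d_1,d_2)=(3,2)$ both coefficients in \eqref{key} vanish. For $d_2=1$, the threshold $70$ comes only from the test function in Lemma \ref{lem:moment}, which we have not optimized.

\medskip
{\bf Question.} Does the conclusion of Theorem \ref{thm:main} hold for all $d_1,d_2\ge1$ and all $s>0$? Is the profile $\phi$ always unique?

\end{document}
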